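# A Wiener test for perpetual integrals of arbitrary Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Savov, and more generally Baguley, Döring and Kyprianou, characterized the finiteness of $\int_0^\infty f(X_t)\,dt$ by an integral test that must hold off some unknown transient or avoidable set. We replace this criterion by a single series of capacities of Wiener type. The test holds for every Lévy process in $\mathbb R^d$ and every Borel function $f\ge0$, and it also identifies the transient sets. For a real process drifting to $+\infty$, the $n$-th term can be taken to depend on $f$ only through its restriction to $(2^n,2^{n+1}]$. Under an optimal growth condition on $f$, the series reduces to an ordinary integral test.

## 1. Known results

Let $X$ be a Lévy process in $\mathbb R^d$, not identically zero. Write $\mathbb P_z$ for its law started at $z$, and $\mathbb P=\mathbb P_0$. For Borel $f:\mathbb R^d\to[0,\infty]$ put
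$$I(f)=\int_0^\infty f(X_t)\,dt,\qquad U(dy)=\int_0^\infty\mathbb P(X_t\in dy)\,dt,\qquad Uf(z)=\int f(z+y)\,U(dy).$$
We work under $\mathbb P$, since another starting point can be absorbed into $f$. A Borel set $B$ is *transient* if almost surely $X_t\notin B$ for all large $t$.

For $d=1$ and $X_t\to+\infty$, the following is known.

* Erickson and Maller [EM] gave an integral test for ultimately non-increasing $f$.
* Döring and Kyprianou [DK] proved that $I(f)<\infty$ a.s. if and only if $\int^\infty f(y)\,dy<\infty$. They assume that $f$ is locally integrable, and that $X$ has finite mean and local times and is not compound Poisson.
* Kolb and Savov [KS] proved that $I(f)<\infty$ a.s. if and only if $\int_{B^c}f\,dU<\infty$ for some transient set $B$. In their main theorem $f$ is locally bounded, and continuous or ultimately non-increasing.

The most general result I know is due to Baguley, Döring and Kyprianou [BDK]. For a standard Markov process and measurable $f$, one has $\mathbb P(I(f)<\infty)>0$ if and only if $\int_{B^c}f\,dU<\infty$ for some set $B$ that is avoided with positive probability.

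The criteria of [KS] and [BDK] quantify over a class of sets that is itself defined by the long-run behaviour of the paths. As [BDK] point out, making them analytic takes extra knowledge of these sets, such as a Wiener test.

Wiener tests are known under assumptions that provide Green function estimates. Examples are centred random walks with finite variance [U], space-time walks [FU], and Hunt processes whose Green function is comparable to a doubling function of the distance [H]. For general countable Markov chains, Benjamini, Pemantle and Peres [BPP] describe recurrent sets by an asymptotic Martin capacity. That quantity involves the whole tail of the set at once and is not a series of local terms.

## 2. New results

For $n\in\mathbb Z$ let
$$M_t=\sup_{s\le t}|X_s|,\qquad \tau_n=\inf\{t\ge0:|X_t|>2^n\},\qquad J_n=[\tau_n,\tau_{n+1}).$$
We use the standard facts that $\tau_n>0$ a.s., $\mathbb E\tau_n<\infty$, and $\tau_n\uparrow\infty$ as $n\to\infty$. Unless $X$ is compound Poisson, also $\tau_n\downarrow0$ as $n\to-\infty$.

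Let $G_ng(z)=\mathbb E_z\int_0^{\tau_n}g(X_t)\,dt$ be the Green kernel of the ball of radius $2^n$, and let $\nu_n=G_{n+1}(0,\cdot)-G_n(0,\cdot)$. Define
$$C_n(f)=\sup\Big\{\int g\,d\nu_n:\ 0\le g\le f,\ \ G_{n+1}g\le1\Big\}.$$
Test functions $g$ are always bounded and Borel. This is the usual definition of capacity, as the largest mass with potential at most one, with the added constraint $g\le f$. It involves $f$ only on the ball of radius $2^{n+1}$. For a Borel set $B$ put
$$C_n(B)=\inf\{C_n(\infty\cdot1_O):\ O\supset B\text{ open}\}.$$

We write $\int^\infty f(X_t)\,dt<\infty$ if the integral over $[T,\infty)$ is finite for some, possibly random, $T<\infty$. For locally bounded $f$ this just means $I(f)<\infty$. The notation $\int_{0+}f(X_t)\,dt<\infty$ is defined in the same way.

**Theorem 1.** *Let $X$ be any non-zero Lévy process in $\mathbb R^d$ and let $f:\mathbb R^d\to[0,\infty]$ be Borel. The event $\{\int^\infty f(X_t)\,dt<\infty\}$ has probability $0$ or $1$, and the following are equivalent:*

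* *(a) it has probability $1$;*
* *(b) $\sum_{k\ge0}\mathbb E\big[1\wedge\int_{2^k}^{2^{k+1}}f(X_t)\,dt\big]<\infty$;*
* *(c) $\sum_{n\ge0}C_n(f)<\infty$.*

*If $X$ is not compound Poisson, the same holds for $\{\int_{0+}f(X_t)\,dt<\infty\}$, with both sums taken over the negative integers.*

The next theorem identifies the exceptional sets of [KS]. Through compound Poisson processes it also covers every random walk on $\mathbb R^d$. Recall that $0$ is *irregular* for $B$ if a.s. $X_t\notin B$ for all small $t>0$.

**Theorem 2.** *A Borel set $B$ is transient if and only if $\sum_{n\ge0}C_n(B)<\infty$. If $X$ is not compound Poisson, then $0$ is irregular for $B$ if and only if $\sum_{n<0}C_n(B)<\infty$. In both statements $C_n(B)$ may be replaced by*
$$p_n(B)=\mathbb P(X_t\in B\text{ for some }t\in J_n).$$

In the setting of [KS] the test localizes to dyadic intervals. For $d=1$ put $S_n=(2^n,2^{n+1}]$ and
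$$U^*(dy)=\int_0^\infty\mathbb P(X_t\in dy,\ M_t\le2X_t)\,dt,$$
$$c_n(f)=\sup\Big\{\int g\,dU^*:\ 0\le g\le f1_{S_n},\ \ Ug\le1\Big\}.$$
The measure $U^*$ depends only on $X$, and it equals $U$ for subordinators.

**Theorem 3.** *Let $d=1$, let $X_t\to+\infty$ a.s., and let $f:\mathbb R\to[0,\infty]$ be Borel.*

*(i) The integral $\int^\infty f(X_t)\,dt$ converges a.s. if $\sum_{n\ge0}c_n(f)<\infty$, and diverges a.s. otherwise.*

*(ii) Suppose that $D=-\inf_tX_t$ satisfies $\mathbb E\log^+D<\infty$, as it does for every subordinator. Then (i) also holds with $U$ in place of $U^*$. Moreover, a Borel set $B$ is transient if and only if $\sum_{n\ge0}\mathbb P(X\text{ hits }B\cap S_n)<\infty$.*

**Corollary 4.** *In the setting of Theorem 3, let $V(y)=U([-y,y])$. Then*
$$\int^\infty f\,dU^*<\infty\ \Longrightarrow\ \int^\infty f(X_t)\,dt<\infty\ \text{a.s.}\ \Longrightarrow\ \int^\infty\min\Big(f,\frac1V\Big)\,dU^*<\infty .$$
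*In particular, if $f(y)=O(1/V(y))$ as $y\to\infty$, then $\int^\infty f\,dU^*<\infty$ is necessary and sufficient, with no exceptional set. If $\mathbb E\log^+D<\infty$, one may replace $U^*$ by $U$.*

For finite mean, the growth condition reads $f(y)=O(1/y)$. Section 7 shows that this condition cannot be relaxed, and that Theorem 3(ii) is false without its moment assumption.

To my knowledge these four results are new. They need no densities, symmetry, scaling or Harnack inequality. Two distribution-free facts take the place of Green function estimates. The first is a special case of the Dembo–Kagan–Shepp bound on the maximal correlation of partial sums [DKS]. The second is the cyclic identity behind Kac's formula for the expected maximum of a random walk [Ka].

Dyadic time blocks were used for particular events by Kesten [Ke]. The comparison of capacities with probabilities in Lemma 9 follows the second-moment idea of [BPP].

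## 3. A Borel–Cantelli lemma for dyadic time blocks

Let $(\mathcal F_t)$ be the usual augmented filtration of $X$.

**Lemma 5.** *For $k\in\mathbb Z$, let $Y_k\in[0,1]$ be measurable with respect to the completion of $\sigma(X_t:2^k\le t\le2^{k+1})$. For any $K\subset\mathbb Z$, the sum $\sum_{k\in K}Y_k$ is a.s. finite if $\sum_{k\in K}\mathbb EY_k<\infty$, and a.s. infinite otherwise.*

*Proof.* Only the second assertion needs proof. Let $v_k^2=\operatorname{Var}Y_k\le\mathbb EY_k$. Fix $j<k$ and put $s=2^{j+1}$ and $m=2^{k-j-1}$, so that $ms=2^k$. By the Markov property there is a function $\phi$ with
$$\mathbb E[Y_k-\mathbb EY_k\mid\mathcal F_{ms}]=\phi(X_{ms}),\qquad \mathbb E\phi(X_{ms})^2\le v_k^2 .$$

Write $X_{ms}=Z_1+\dots+Z_m$ with $Z_i=X_{is}-X_{(i-1)s}$, and let $\psi(z)=\mathbb E\phi(z+Z_2+\dots+Z_m)$. The variables $\psi(Z_i)=\mathbb E[\phi(X_{ms})\mid Z_i]$ are i.i.d. and centred. Hence
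$$0\le\mathbb E\Big(\phi(X_{ms})-\sum_{i=1}^m\psi(Z_i)\Big)^2=\mathbb E\phi(X_{ms})^2-m\,\mathbb E\psi(Z_1)^2 .$$
Now $Y_j$ is $\mathcal F_s$-measurable and $\mathbb E[\phi(X_{ms})\mid\mathcal F_s]=\psi(Z_1)$. Therefore
$$\operatorname{Cov}(Y_j,Y_k)=\operatorname{Cov}(Y_j,\psi(Z_1))\le2^{-(k-j-1)/2}\,v_jv_k .$$

For finite $K'\subset K$ let $Y=\sum_{k\in K'}Y_k$. Using $2v_jv_k\le v_j^2+v_k^2$, we get
$$\operatorname{Var}Y\le\Big(1+2\sum_{l\ge0}2^{-l/2}\Big)\sum_{k\in K'}v_k^2\le8\,\mathbb EY .$$
Chebyshev's inequality gives $\mathbb P(Y\le\frac12\mathbb EY)\le32/\mathbb EY$. Let $K'\uparrow K$. ∎

## 4. From time blocks to exit-time blocks

**Lemma 6.** *For $a=(a_1,\dots,a_j)\in(\mathbb R^d)^j$ let*
$$m_i(a)=\max_{0\le l\le i}|a_1+\dots+a_l|,\qquad \delta(a)=1-\frac{m_{j-1}(a)}{m_j(a)},$$
*with $\delta(a)=0$ if $m_j(a)=0$. The sum of $\delta$ over the $j$ cyclic shifts of $a$ is at most $1$.*

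*Proof.* The total $s=a_1+\dots+a_j$ is the same for all shifts. If $s=0$, then $\delta$ vanishes on all of them. Otherwise $\delta=(|s|-m_{j-1})^+/|s|$.

Put $b_i=\langle a_i,s\rangle/|s|$, extended periodically in $i$, and
$$r_i=\max_{0\le l\le j-1}(b_i+\dots+b_{i+l-1}).$$
For the shift that starts with $a_i$ we have $m_{j-1}\ge r_i$.

The maximum of $b_i+\dots+b_{i+l-1}$ over $0\le l\le j$ equals $\max(r_i,|s|)$. Since $|s|>0$, the term $l=0$ can be omitted, so this maximum also equals $b_i+r_{i+1}$. Thus
$$(|s|-r_i)^+=b_i+r_{i+1}-r_i .$$
The right side sums to $|s|$ over one period. ∎

For the rest of this section, $F:[0,\infty)\times\mathbb R^d\to[0,\infty]$ is Borel and
$$\Phi(J)=1\wedge\int_JF(t,X_t)\,dt,\qquad T_k=[2^k,2^{k+1}).$$
The set function $\Phi$ is monotone and countably subadditive.

A single time block can meet many intervals $J_n$, and $\Phi$ may be supported on very atypical paths. The next estimate shows that this costs only an absolute constant.

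**Proposition 7.** *For $t>0$ and $N\in\mathbb Z\cup\{+\infty\}$,*
$$\sum_{n<N}\mathbb E\,\Phi\big(J_n\cap[t,2t)\big)\le5\,\mathbb E\big[\Phi([t,2t));\ M_t\le3\cdot2^N\big].$$

*Proof.* Put $R=2^N$ and $H_s=\Phi([s,2t))$ for $t\le s\le2t$. The process $H$ is non-increasing, and it is right-continuous by monotone convergence. Also $H_s$ is a function of $(X_u)_{u\ge s}$.

Let $m$ run through the powers of $2$ and put $h=t/m$. Let $\mu_j=\max_{0\le i\le j}|X_{ih}|$ and $\Delta_j=1-\mu_{j-1}/\mu_j$, with $\Delta_j=0$ if $\mu_j=0$. Define
$$W_m=\sum_{j=m+1}^{2m}\Delta_j\,1_{\{\mu_j\le R\}}\,H_{jh}.$$

*Step 1: the mean of $W_m$.* A cyclic shift of the increments $X_{ih}-X_{(i-1)h}$, $1\le i\le j$, preserves their joint law with $(X_u)_{u\ge jh}$. If one shift has all partial sums of norm at most $R$, then every shift has all partial sums of norm at most $3R$. Averaging over the shifts and applying Lemma 6, we get for $m<j\le2m$
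$$\mathbb E\big[\Delta_j1_{\{\mu_j\le R\}}H_{jh}\big]\le\frac1j\,\mathbb E[H_{jh};\ \mu_j\le3R]\le\frac1j\,\mathbb E[H_t;\ \mu_m\le3R].$$
As $m\to\infty$, the grid maximum $\mu_m$ increases to $M_t$. Fatou's lemma gives
$$\mathbb E\Big[\liminf_mW_m\Big]\le(\log2)\,\mathbb E[H_t;\ M_t\le3R].\tag{1}$$

*Step 2: a pathwise bound.* Let $n_1<\dots<n_r<N$ be any indices for which $J_{n_i}\cap[t,2t)=[\sigma_i,\sigma_i')$ is non-empty. If $r\ge1$, then $t<\tau_{n_1+1}$, so $M_t\le R$.

Choose $s_i\in(\sigma_i,\sigma_i')$ and put $j_i=\lfloor s_i/h\rfloor\in[m,2m)$. We have $\tau_{n_i}<s_i<\tau_{n_i+1}$. By right-continuity, $|X|>2^{n_i}$ on some non-degenerate subinterval of $[0,s_i]$. So for all large $m$,
$$2^{n_i}<\mu_{j_i}\le2^{n_i+1}\le R\qquad(1\le i\le r).$$
For $i\ge3$ this gives $\mu_{j_{i-2}}\le\mu_{j_i}/2$, and hence
$$\sum_{j_{i-2}<j\le j_i}\Delta_j\ \ge\ \frac{\mu_{j_i}-\mu_{j_{i-2}}}{\mu_{j_i}}\ \ge\ \frac12 .$$

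For $j$ in this range, $\mu_j\le R$ and $H_{jh}\ge H_{s_i}$. Each $j$ lies in at most two such ranges. Therefore $\sum_{i\ge3}H_{s_i}\le4\liminf_mW_m$.

Let $s_i\downarrow\sigma_i$, and use $\Phi([\sigma_i,\sigma_i'))\le H_{\sigma_i}\le H_t$. Since the finite set of indices was arbitrary,
$$\sum_{n<N}\Phi\big(J_n\cap[t,2t)\big)\le2H_t1_{\{M_t\le R\}}+4\liminf_mW_m .$$
Take expectations, and use (1) and $2+4\log2<5$. ∎

**Proposition 8.** *The event $\{\int^\infty F(t,X_t)\,dt<\infty\}$ has probability $0$ or $1$. The following are equivalent:*

* *(a) it has probability $1$;*
* *(b) $\sum_{k\ge0}\mathbb E\Phi(T_k)<\infty$;*
* *(c) $\sum_{n\ge0}\mathbb E\Phi(J_n)<\infty$.*

*If $X$ is not compound Poisson, the same holds at $0+$, with sums over negative indices.*

*Proof.* Almost surely, the integral converges at infinity if and only if $\sum_{k\ge0}\Phi(T_k)<\infty$, and if and only if $\sum_{n\ge0}\Phi(J_n)<\infty$. The corresponding statement at $0+$ holds when $\tau_n\downarrow0$. In both cases Lemma 5 gives the zero–one law and (a)⇔(b), and (c)⇒(a) is immediate. It remains to prove (b)⇒(c).

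*At infinity.* Let $Q$ be the number of $n\ge0$ with $J_n\cap[0,1)\ne\emptyset$. Subadditivity and Proposition 7 with $N=\infty$ give
$$\sum_{n\ge0}\mathbb E\Phi(J_n)\le\mathbb EQ+5\sum_{k\ge0}\mathbb E\Phi(T_k).$$
To bound $\mathbb EQ$, let $\rho_0=0$ and $\rho_{i+1}=\inf\{t>\rho_i:|X_t-X_{\rho_i}|>1/2\}$. These times have i.i.d. positive increments, so the number of them in $[0,1)$ has finite mean.

On $[\rho_i,\rho_{i+1})$ the function $M$ varies by at most $1/2$, whereas $2^n\le M\le2^{n+1}$ on $J_n$. So $[\rho_i,\rho_{i+1})$ meets at most two of the $J_n$ with $n\ge0$. Hence $\mathbb EQ<\infty$.

*At zero.* Proposition 7 with $N=0$, summed over $t=2^k$, $k\in\mathbb Z$, gives
$$\sum_{n<0}\mathbb E\Phi(J_n)\le5\sum_{k<0}\mathbb E\Phi(T_k)+5\sum_{k\ge0}\mathbb P(M_{2^k}\le3).$$
The last series converges, because $\mathbb P(M_{2^k}\le3)\le\mathbb P(\tau_2\ge2^k)\le2^{-k}\,\mathbb E\tau_2$. ∎

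## 5. Proofs of Theorems 1 and 2

We use the elementary identity
$$\int_a^bf(X_t)\,e^{-\int_t^bf(X_u)du}\,dt=1-e^{-\int_a^bf(X_u)du},\tag{2}$$
valid for $0\le a\le b\le\infty$ whenever the last integral is finite.

**Lemma 9.** *For $F(t,y)=f(y)$ we have $\frac12\mathbb E\Phi(J_n)\le C_n(f)\le2\,\mathbb E\Phi(J_n)$.*

*Proof.* Let $g$ be admissible for $C_n(f)$ and put $Z=\int_{J_n}g(X_t)\,dt$. Then $\mathbb EZ=\int g\,d\nu_n<\infty$. The Markov property at fixed times gives
$$\mathbb EZ^2=2\,\mathbb E\int_{J_n}g(X_t)\,G_{n+1}g(X_t)\,dt\le2\,\mathbb EZ .$$
Since $1\wedge z\ge z-z^2/4$, we get $\mathbb E\Phi(J_n)\ge\mathbb E[1\wedge Z]\ge\frac12\mathbb EZ$. This is the upper bound.

For the lower bound we may assume that $f$ is bounded, by monotone convergence. Put
$$w(z)=\mathbb E_z\exp\Big(-\int_0^{\tau_{n+1}}f(X_u)\,du\Big),\qquad g=fw .$$
By the Markov property and (2), $G_{n+1}g=1-w\le1$, so $g$ is admissible. In the same way,
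$$\int g\,d\nu_n=\mathbb E\Big[1-e^{-\int_{J_n}f(X_u)du}\Big]\ge\tfrac12\,\mathbb E\Phi(J_n).\qquad∎$$

**Proof of Theorem 1.** Combine Proposition 8 and Lemma 9. ∎

**Proof of Theorem 2.** If $O$ is open and $f=\infty\cdot1_O$, then by right-continuity $\Phi(J_n)$ is the indicator that $X$ visits $O$ during $J_n$. Lemma 9 therefore gives
$$\tfrac12\,p_n(B)\le C_n(B)\le2\,p_n(O)\qquad\text{for every open }O\supset B.\tag{3}$$
So $\sum_{n\ge0}C_n(B)<\infty$ implies $\sum_{n\ge0}p_n(B)<\infty$. By Borel–Cantelli, the latter implies that $B$ is transient.

Conversely, let $B$ be transient, and let $q_k(B)$ be the probability that $X$ visits $B$ during $[2^k,2^{k+1}]$. We use Hunt's capacitability theorem [BG, §I.10]: for any initial law and any $t$, the probability of visiting a Borel set during $[0,t]$ is well defined and equals the infimum of the same probability over open supersets.

Lemma 5 shows that $\sum_{k\ge0}q_k(B)<\infty$. By Hunt's theorem there are open sets $O_k\supset B$, $k\in\mathbb Z$, with $q_k(O_k)\le q_k(B)+2^{-|k|}$. Define $F(t,y)=\infty\cdot1_{O_k}(y)$ for $t\in T_k$. Proposition 8 gives $\sum_{n\ge0}\mathbb E\Phi(J_n)<\infty$ for this $F$.

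Choose positive integers $K_n$ such that
$$\mathbb P\big(\tau_n<2^{-K_n}\text{ or }\tau_{n+1}>2^{K_n}\big)\le2^{-|n|}.$$
The set $O^{(n)}=\bigcap_{|k|\le K_n}O_k$ is open and contains $B$, and $p_n(O^{(n)})\le\mathbb E\Phi(J_n)+2^{-|n|}$. By (3), $\sum_{n\ge0}C_n(B)<\infty$.

The proof for irregularity is identical, with all sums taken over negative indices. ∎

## 6. Processes drifting to $+\infty$

We use Erickson's test (see [E], and [D, Chapter 4] for Lévy processes). If a real Lévy process has Lévy measure $\Pi$ and $\mathbb E|X_1|=\infty$, then $X_t\to+\infty$ a.s. if and only if
$$\int_{(-\infty,-1)}\frac{|y|\,\Pi(dy)}{1+\int_1^{|y|}\Pi((z,\infty))\,dz}<\infty.\tag{4}$$
It has the following standard consequence.

**Lemma 10.** *If $X_t\to+\infty$ a.s., then $X_t/M_t\to1$ a.s.*

*Proof.* If $\mathbb E|X_1|<\infty$, the mean is positive and the strong law applies.

Otherwise write $X=X^\uparrow-X^\downarrow+Z$. Here $X^\uparrow$ is the sum of the jumps above $1$, $-X^\downarrow$ is the sum of the jumps below $-1$, and $Z$ has finite mean. We must have $\mathbb EX_1^\uparrow=\infty$, since otherwise $X_t\to-\infty$. Hence $Z_t/X_t^\uparrow\to0$.

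For $K\ge1$, the integral (4) for $X^\uparrow-KX^\downarrow$ is at most $K$ times the one for $X$. So $X_t^\uparrow-KX_t^\downarrow\to+\infty$ for every $K$, which gives $X_t^\downarrow/X_t^\uparrow\to0$. Thus $X_t\sim X_t^\uparrow$. As $X^\uparrow$ is non-decreasing and unbounded, also $M_t\sim X_t^\uparrow$. ∎

**Proof of Theorem 3.** (i) If $X_t\in S_n$ and $M_t\le2X_t$, then $\tau_n\le t\le\tau_{n+2}$. Hence $U^*\le\nu_n+\nu_{n+1}$ on $S_n$. Since $G_mg\le Ug$ for all $m$, we get
$$c_n(f)\le C_n(f)+C_{n+1}(f).$$
If $\sum c_n(f)=\infty$, Theorem 1 therefore gives almost sure divergence.

For the converse, let $f_n=(f\wedge K)1_{S_n}$ with $K<\infty$. Put $w(z)=\mathbb E_ze^{-I(f_n)}$ and $g=f_nw$. The Markov property and (2) give $Ug=1-w\le1$. Hence
$$c_n(f)\ge\int g\,dU^*=\mathbb E\int_0^\infty1_{\{M_t\le2X_t\}}\,f_n(X_t)\,e^{-\int_t^\infty f_n(X_u)du}\,dt .$$

By Lemma 10, $L=\sup\{t:M_t>2X_t\}$ is a.s. finite, where $\sup\emptyset=0$. On $\{M_L\le2^n\}$ all visits to $S_n$ occur after $L$, so the indicator can be dropped there. Applying (2) and letting $K\to\infty$, we obtain
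$$c_n(f)\ge\mathbb E\big[1-e^{-I(f1_{S_n})};\ M_L\le2^n\big].$$
If $\sum c_n(f)<\infty$, it follows that a.s. $\sum_{n\ge n_0}I(f1_{S_n})<\infty$ for some random $n_0$. Since $X_t>2^{n_0}$ eventually, $\int^\infty f(X_t)\,dt<\infty$.

(ii) Let $\varepsilon_n$ be the probability that $X$ visits $[2^n,2^{n+1}]$ after time $\tau_{n+2}$. At that time either $X\le-2^{n+2}$ or $X\ge2^{n+2}$. By the strong Markov property, $\varepsilon_n\le2\,\mathbb P(D\ge2^{n+1})$, which is summable by assumption.

If $g$ vanishes off $S_n$ and $Ug\le1$, the strong Markov property at the first such visit gives $\mathbb E\int_{\tau_{n+2}}^\infty g(X_t)\,dt\le\varepsilon_n$. So the capacity $\hat c_n(f)$, defined with $U$ in place of $U^*$, satisfies
$$c_n(f)\le\hat c_n(f)\le C_n(f)+C_{n+1}(f)+\varepsilon_n .$$
The first claim now follows from (i) and Theorem 1.

Similarly, $\mathbb P(X\text{ hits }B\cap S_n)\le p_n(B)+p_{n+1}(B)+\varepsilon_n$. By Theorem 2 this is summable when $B$ is transient. The converse follows from Borel–Cantelli and $X_t\to+\infty$. ∎

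**Proof of Corollary 4.** We have $c_n(f)\le1\wedge\int_{S_n}f\,dU^*$, which gives the first implication.

The strong Markov property at the entrance time of $[2^n,2^{n+1}]$ shows that $U1_{S_n}\le V(2^n)$ everywhere. Hence $g=\min(f,1/V)1_{S_n}$ is admissible for $c_n(f)$, which gives the second implication. The same argument applies to $\hat c_n$ and $U$. ∎

## 7. Sharpness

In both examples $N^{(0)},N^{(1)},\dots$ are independent Poisson processes with rates $1,\pi_1,\pi_2,\dots$, where $\sum\pi_i\le1$. The numbers $1,a_1,a_2,\dots$ are linearly independent over $\mathbb Q$. Thus the position of the process determines how many jumps of each type have occurred. Each holding time has mean at least $1/2$, so
$$U(A)\ge\tfrac12\,\mathbb P(X\text{ hits }A)\qquad\text{for every Borel set }A.\tag{5}$$

**Example A: in general $U^*$ cannot be replaced by $U$.** Take $a_i\in[2^i,2^{i+1})$, $\pi_i=2^{-i-2}i^{-2}$, and
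$$X=N^{(0)}-\sum_{i\ge1}a_iN^{(i)}.$$
Since $\sum\pi_ia_i<1$, the mean is finite and positive.

By linear independence there is a countable set $B\subset(1,\infty)$ such that $X_t\in B$ exactly when $X_t>1$ and a downward jump of size at least $X_t$ has occurred by time $t$. The largest jump up to time $t$ is $o(t)$, while $X_t$ grows linearly. So $B$ is transient, and $f(y)=1_B(y)/y$ has $I(f)<\infty$ a.s.

The event $A=\{N_t^{(0)}\le2t\text{ for all }t\ge1\}$ has probability at least $1/2$, by the maximal inequality for the reversed martingale $N^{(0)}_t/t$. Let $A_n$ be the event that, for some $i>n$, the process $N^{(i)}$ jumps by time $2^{i-1}$. It is independent of $A$, and for some constant $c>0$,
$$\mathbb P(A_n)=1-\exp\Big(-\frac18\sum_{i>n}i^{-2}\Big)\ge\frac c{n+1}\qquad(n\ge0).$$

On $A\cap A_n$ that jump has size at least $2^{n+1}$ and takes $X$ into $(-\infty,0]$. Afterwards $X$ tends to $+\infty$, and all its upward steps equal $1$. So it hits $B\cap(l,l+1]$ for each of the $2^n$ unit intervals $(l,l+1]\subset S_n$. With (5), this gives
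$$\mathbb P(X\text{ hits }B\cap S_n)\ge\frac c{2(n+1)},\qquad\int_{S_n}f\,dU\ge\frac c{8(n+1)} .$$

Since $V(y)=O(y)$, a fixed multiple of $f1_{S_n}$ is admissible for $\hat c_n(f)$. Hence $\sum\hat c_n(f)=\infty$. Both assertions of Theorem 3(ii), and the last assertion of Corollary 4, therefore fail without the moment assumption.

**Example B: the growth condition in Corollary 4 is optimal, even for subordinators.** Let $\omega$ be any positive non-decreasing function tending to infinity. Choose integers $1\le n_1<n_2<\cdots$ with $\omega(2^{n_i})\ge i^2$. Take $a_i\in(0,1)$, $\pi_i=i^{-2}2^{-n_i}$, and
$$X=N^{(0)}+\sum_{i\ge1}a_iN^{(i)}.$$
Here $U^*=U$ and $V(y)\le y+1$.

Let $B_i$ be the set of possible positions in $S_{n_i}$ that involve at least one jump of size $a_i$. Put $f=\sum_ii^22^{-n_i}1_{B_i}$. This function is locally bounded, and $f=O(\omega/V)$.

To hit $B_i$, the process $N^{(i)}$ must jump before $N^{(0)}$ exceeds $2^{n_i+1}$. This has probability at most $\pi_i(2^{n_i+1}+1)\le3i^{-2}$. So only finitely many $B_i$ are hit, and $I(f)<\infty$ a.s.

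On the other hand, one of the first $2^{n_i}$ jumps of $X$ has size $a_i$ with probability at least $1-e^{-1/(2i^2)}\ge1/(4i^2)$. All jumps are at most $1$, so on this event $X$ hits $B_i$ in each of the $2^{n_i}$ unit intervals of $S_{n_i}$. By (5), $\int_{B_i}f\,dU\ge1/8$ for every $i$. Hence $\int^\infty f\,dU^*=\infty$, although $I(f)<\infty$ a.s.
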